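\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bool}{\mathbb{B}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Agg}{\mathfrak{A}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cob}{\operatorname{Cob}}
\newcommand{\fm}{\operatorname{FM}}

\begin{document}

\title[Connected Sums and the Detection of Exotic Spheres]
{Level Sets, Connected Sums, and the Detection of Exotic Spheres by Positive Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


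\subjclass[2020]{57R56, 57R45, 57R60, 57R55, 16Y60.}

\keywords{Positive topological field theories, fold maps, homotopy spheres,
Morse functions, connected sums.}

\begin{abstract}
Banagl constructed a positive topological field theory from fold maps into the plane
and showed that it detects exotic spheres. His proof depends on Saeki's analysis of
Stein factorizations and on the h-cobordism theorem. We give a proof which needs
neither. A map with only definite folds slices its domain by a Morse function, and
the connected sum of the components of a slice is the same for all regular slices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{banagl}, Banagl used his framework of positive topological field theories
(TFTs) \cite{banagl-postft} to construct a theory $Z$ of smooth manifolds. Its fields
are certain fold maps from a cobordism into the plane. The action of a field records
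how the fold lines join the boundary points and how many of them are closed. State
sums take values in a semiring $Q$ of power series, whose variable $q$ counts the closed
fold lines. By summing over all oriented cobordisms from $S^n$ to a homotopy sphere
$M^n$, one obtains the \emph{aggregate invariant} $\Agg(M)\in Q$. The main theorem of
\cite{banagl} (Theorem 10.2 and Corollary 10.4 there) says that for an exotic sphere
$\Sigma^n$, $n\geq 5$, the element $\Agg(\Sigma^n)$ is a multiple of $q$, and that
\[ \Agg(\Sigma^n)\neq \Agg(S^n). \]
We give an elementary proof of this theorem (Theorem \ref{thm.exotic} and
Corollary \ref{cor.main}). It covers every duality structure on which $Q$ may be based,
it allows any twisted sphere in place of $S^n$, and it is the same for all $n\geq 2$.

The difficulty lies in one geometric statement: if an oriented cobordism between two
homotopy spheres carries a field with only definite folds, then its ends are
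diffeomorphic. Banagl obtains this from Saeki \cite[Lemma 3.3]{saeki-cob}. Saeki passes
to the Stein factorization, the surface whose points are the components of the fibers,
and uses it to construct an h-cobordism between the ends. Smale's h-cobordism theorem
then supplies the diffeomorphism. Wrazidlo's extension to constrained Morse functions
\cite{wrazidlo-bordism}, which serves to compute aggregate invariants
\cite{wrazidlo-thesis}, goes through the Stein factorization as well.

Our argument (Theorem \ref{thm.ends}) stays inside the given cobordism $W^{n+1}$.
After a small adjustment, the first coordinate of the field is a Morse function with
indices $0,1,n,n+1$ only. On a regular level, the second coordinate has no critical
points other than extrema, so every component of the level is simply connected.
A $1$-handle must therefore join two different components. Thus all that can happen
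to a level is that a standard sphere appears or disappears, or that a connected sum is
formed or undone. None of these events changes the connected sum of all the components.
The only inputs are basic Morse theory and the fact that connected sum is well defined,
commutative and associative.

Several ingredients have a history. Linear projections of fold maps were studied by
Fukuda \cite{fukuda}. The closest earlier work is Saeki's paper \cite{saeki-fibers},
which treats Morse functions whose regular levels are unions of twisted spheres and
uses them to reprove the classification of closed manifolds with special generic maps
into the plane. The idea of slicing in this way should be credited to that paper. The
connected sum of the components of the \emph{ends} is the bordism invariant used in
\cite{wrazidlo-bordism}. What we add is that it is conserved from each level to the
next, so that no h-cobordism has to be constructed or trivialized.

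No result of \cite{banagl} or \cite{saeki-cob} is assumed. Section \ref{sec.brauer}
describes $Q$ as a semiring of sets, and Section \ref{sec.fold} contains the geometric
argument. Section \ref{sec.quant} defines $Z$, and Section \ref{sec.exotic} deduces the
main theorem. For completeness, Section \ref{ssec.axioms} verifies the gluing, disjoint
union and invariance laws which make $Z$ a positive TFT. That subsection condenses
Banagl's own arguments and is not used afterwards. We do not discuss his separate
theorem on the rationality of state sums.

\medskip
\textbf{General Notation.}
Manifolds and maps are smooth. Closed manifolds have dimension $n$ and cobordisms have
dimension $n+1$. We write $B^j$ for the closed unit ball, $S(F)$ for the singular set of
a map $F$, and $\nat=\{0,1,2,\ldots\}$. The Boolean semiring is $\bool=\{0,1\}$, with
$1+1=1$.

\section{The Brauer Category and the Semiring of Values}
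\label{sec.brauer}

\subsection{Diagrams and Their Representations}

The Brauer category $\Br$ has objects $[m]$, $m\in\nat$. A morphism $[m]\to[m']$, or
\emph{diagram}, consists of a pairing of $m$ ordered incoming and $m'$ ordered outgoing
points by arcs, together with a finite number of loops. Diagrams are composed by
concatenation and tensored by stacking. A tensor product is an identity if and only if
each factor is. The diagram consisting of a single loop is called $\lambda$.

Fix a real vector space $V$ of finite dimension $\nu\geq2$ and a \emph{duality structure}
on it, that is, a nondegenerate symmetric pairing $e:V\otimes V\to\real$ together with
the copairing $i:\real\to V\otimes V$ given by the inverse matrix. For a diagram
$\phi:[m]\to[m']$, define $Y(\phi):V^{\otimes m}\to V^{\otimes m'}$ by placing $e$ on
each arc with two incoming ends, $i$ on each arc with two outgoing ends, $1_V$ on the
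other arcs, and the scalar $\nu$ on each loop.

In an $e$-orthonormal basis of $V\otimes\mathbb{C}$, this map has a classical
description \cite{brauer}. Its matrix entries are indexed by the colorings of the
endpoints of $\phi$ with $\nu$ colors, and an entry is the number of colorings of the
components of $\phi$ which extend the given one. Summing over the colors of the middle
points gives $Y(\psi\circ\phi)=Y(\psi)\circ Y(\phi)$, and clearly
$Y(\phi\otimes\psi)=Y(\phi)\otimes Y(\psi)$. Thus $Y$ is the symmetric monoidal functor
which \cite{banagl} associates with $(i,e)$.

\begin{lemma}\label{lem.loops}
The map $Y(\phi)$ determines the number of loops of $\phi$.
\end{lemma}
\begin{proof}
If $\phi$ has $l$ loops, then every entry of the above matrix is $0$ or $\nu^l$, and a
constant coloring gives $\nu^l$.
\end{proof}

In fact $Y$ is faithful, by work of M\"uller and Wrazidlo \cite{muellerwrazidlo}.
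We shall not need this.

\subsection{The Semiring $Q$}

Let $H_{m,m'}$ be the set of all $Y(\phi)$ with $\phi:[m]\to[m']$, and let $O_{m,m'}$
be the finite subset coming from diagrams without loops. Banagl defines
\[ Q=\prod_{m,m'}\fm(H_{m,m'})\otimes_{\nat[\tau]}\bool[[q]], \]
where $\fm$ denotes the free commutative monoid, and $\tau$ acts on $H_{m,m'}$ by $\nu$
and on $\bool[[q]]$ by $q$. By Lemma \ref{lem.loops}, every element of $H_{m,m'}$ is
uniquely of the form $\nu^l y$ with $l\in\nat$ and $y\in O_{m,m'}$. Hence
$\fm(H_{m,m'})$ is free over $\nat[\tau]$ on $O_{m,m'}$, and an element of $Q$ is a family
of Boolean power series indexed by the maps $y$. Infinite sums are defined
coefficientwise.

A Boolean series is determined by the monomials occurring in it. Letting $y\otimes q^l$
correspond to $\{\nu^l y\}$, we may therefore regard
\[ Q=\Big\{\text{subsets of }\bigsqcup_{m,m'}H_{m,m'}\Big\}; \]
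compare \cite{wrazidlo-thesis}. Sums, finite or not, are unions, and $qA=\{\nu a\mid a\in A\}$.
The two products of $Q$ are
\[ A\cdot A'=\{a'\circ a\mid a\in A,\ a'\in A'\text{ composable}\},\qquad
   A\times A'=\{a\otimes a'\mid a\in A,\ a'\in A'\}. \]
Both distribute over arbitrary unions, so each makes $Q$ a complete idempotent semiring.
We identify $Y(\phi)$ with $\{Y(\phi)\}\in Q$.

\begin{lemma}\label{lem.multiple}
A sum $\sum_j Y(\phi_j)\in Q$ is a multiple of $q$ if and only if every $\phi_j$ has a loop.
\end{lemma}
\begin{proof}
If $\phi_j=\lambda\otimes\psi_j$ for all $j$, then the sum is $q\sum_jY(\psi_j)$.
Conversely, every member of a set $qA$ has the form $Y(\lambda\otimes\psi)$, and
Lemma \ref{lem.loops} applies.
\end{proof}

\section{Fold Maps and Connected Sums}
\label{sec.fold}

\subsection{Definite Maps}

A map $F:W^{n+1}\to\real^2$ is a \emph{fold map} if, near each singular point, it is
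given in suitable coordinates on source and target by
\begin{equation}\label{equ.fold}
(t,x_1,\ldots,x_n)\mapsto(t,\pm x_1^2\pm\cdots\pm x_n^2).
\end{equation}
(At a boundary point, we mean the restriction of such a map. For the equivalence with the
definition by jets, see \cite[Chapter III, \S4]{gg}.) The components of $S(F)$ are the
\emph{fold lines}.

Let $F:W\to\real^2$ be any map and $p$ a point at which $dF$ has rank one. Choose a linear
form $\ell\neq0$ on $\real^2$ with $d_p(\ell F)=0$. We call $p$ \emph{definite} if the
Hessian of $\ell F$ at $p$ is definite on the hyperplane $\ker d_pF$. This property is
independent of coordinates. Indeed, if $\gamma$ is a curve through $p$ with
$\gamma'(0)\in\ker d_pF$, then the value of the Hessian on $\gamma'(0)$ is
$\ell((F\gamma)''(0))$, and $(F\gamma)''(0)$ transforms as a tangent vector because
$(F\gamma)'(0)=0$. In (\ref{equ.fold}), the definite case is the one in which all signs
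agree. In particular, \emph{a fold line which contains one definite point consists of
definite points}.

\begin{defn}
A map $F:W\to\real^2$ is \emph{definite} if $dF$ vanishes nowhere and all singular points
of $F$ are definite.
\end{defn}

Fold maps with this property are usually called special generic.

\begin{lemma}\label{lem.open}
If $W$ is compact, then the definite maps form an open set in the $C^2$ topology.
\end{lemma}
\begin{proof}
Fix a Riemannian metric. A real quadratic form is definite exactly when it has no nonzero
null vector. So $F$ is definite if and only if
\[ |d_pF|>0\quad\text{and}\quad
   |d_pF(w)|+|d_p(\ell F)|+|\nabla^2_p(\ell F)(w,w)|>0 \]
for all $p\in W$, all unit vectors $w\in T_pW$ and all unit linear forms $\ell$. These are
strict inequalities on a compact set.
\end{proof}

\subsection{The Connected Sum of a Level}

We use the following standard facts.
\begin{enumerate}
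\item[(A)] A function on a compact manifold with no critical points on the boundary can be
$C^2$-approximated by Morse functions with distinct critical values, which agree with it
outside a fixed compact subset of the interior \cite[\S2]{milnor-h}.
\item[(B)] Let $h:W^{n+1}\to[a,b]$ be a Morse function on a compact manifold, with
$\partial W=h^{-1}\{a,b\}$ and $a,b$ regular. The gradient flow identifies regular levels
which are not separated by a critical value. On passing a single critical point, of index
$j$, an embedded $S^{j-1}\times B^{n+1-j}$ in the level is replaced by $B^j\times S^{n-j}$,
and the flow identifies the complements \cite[\S3]{milnor-h}.
\item[(C)] A closed manifold with a Morse function is homotopy equivalent to a CW complex
with one $j$-cell for each critical point of index $j$ \cite[Theorem 3.5]{milnor-morse}.
\item[(D)] Up to orientation preserving diffeomorphism, the connected sum of closed
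connected oriented $n$-manifolds is well defined, commutative and associative, with unit
$S^n$ \cite[Lemma 2.1]{km}.
\end{enumerate}

\begin{thm}\label{thm.ends}
Let $W^{n+1}$, $n\geq2$, be a compact orientable manifold with two boundary components
$M_0$ and $M_1$. Let $F=(u,v):W\to\real^2$ be a definite map which, on disjoint collars
$[0,\epsilon]\times M_0$ and $[1-\epsilon,1]\times M_1$, has the form
\begin{equation}\label{equ.collar}
F(t,x)=(\xi_j(t),f_j(x)),\qquad \xi_j'>0,\quad j=0,1.
\end{equation}
Then $M_0$ is diffeomorphic to $M_1$.
\end{thm}
\begin{proof}
\emph{Step 1: The Morse function.}
Change $\xi_0$ and $\xi_1$, keeping their derivatives positive and leaving them fixed near
the inner ends of the collars, so that $a=\xi_0(0)$ lies below and $b=\xi_1(1)$ lies above
all the old values of $u$. On each collar this composes $F$ with a diffeomorphism between
strips in the plane, so $F$ remains definite. Now $u=a$ on $M_0$, $u=b$ on $M_1$, and
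$a<u<b$ elsewhere. By (A) and Lemma \ref{lem.open}, there is a Morse function $h$ with the
same three properties, with distinct critical values and no critical points on the
boundary, such that $G=(h,v)$ is definite.

\emph{Step 2: Its indices and levels.}
At a critical point $p$ of $h$, the Hessian of $h$ is definite on the hyperplane
$\ker d_pG$. Hence the index of $p$ is $0$, $1$, $n$ or $n+1$.

Let $L$ be a regular level of $h$ and $p$ a critical point of $v|_L$. Then
$d_p(v-\mu h)=0$ for some $\mu\in\real$, and $T_pL=\ker d_pG$. On $L$, the functions $v$
and $v-\mu h$ differ by a constant, so the Hessian of $v|_L$ at $p$ is definite. Thus
$v|_L$ is a Morse function with indices $0$ and $n$ only. As $n\geq2$, (C) shows that
every component of $L$ is simply connected.

\emph{Step 3: The conserved quantity.}
Orient $W$, and orient the regular levels by means of the gradient of $h$. For a regular
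value $c$, let $\sigma(c)$ be the oriented diffeomorphism type of the connected sum of all
components of $h^{-1}(c)$, the empty sum being $S^n$. By (B) and (D), $\sigma(c)$ is well
defined and can change only at a critical value.

At a critical point of index $0$, a standard sphere is added to the level. This does not
change $\sigma$.

At a critical point of index $1$, two balls are removed from the level and a tube
$B^1\times S^{n-1}$ is inserted. Suppose that both balls lie in one component. Their
complement in that component is connected, so the new level contains a circle which meets
$\{0\}\times S^{n-1}$ transversely in exactly one point. Such a circle is not
null-homotopic, contrary to Step 2. Hence two different components are replaced by their
connected sum. This is the oriented connected sum, since the orientations of the two levels
agree away from the balls and the tube. By (D), $\sigma$ does not change.

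Critical points of index $n+1$ and $n$ have index $0$ and $1$ for $-h$, so the same two
arguments apply when we cross them downwards. Therefore $\sigma(a)=\sigma(b)$. These are
the diffeomorphism types of $M_0$ and $M_1$.
\end{proof}

\section{Quantization}
\label{sec.quant}

We recall the definition of $Z$ from \cite{banagl}. Here $n\geq1$, and no orientations are
required.

\subsection{Cobordisms, Fields and State Sums}

Fix $D\geq2n+3$. Closed $n$-manifolds are embedded in $\real^D$, with each component in a
hyperplane $\{k\}\times\real^{D-1}$, $k\in\nat$. A \emph{cobordism} from $M$ to $N$ is a
compact $(n+1)$-manifold $W\subset[0,1]\times\real^D$ with boundary
$\{0\}\times M\sqcup\{1\}\times N$, with each component in some
$[0,1]\times\{k\}\times\real^{D-1}$. It comes with a \emph{cylinder scale}
$\epsilon_W\in(0,\frac12)$ such that $W$ equals $[0,\epsilon_W]\times M$ over
$[0,\epsilon_W]$ and $[1-\epsilon_W,1]\times N$ over $[1-\epsilon_W,1]$. The part with a
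given $k$ is the \emph{layer} $M(k)$ or $W(k)$, and $F(k)$ denotes the restriction of a map
$F$ to a layer. The first coordinate $\omega:W\to[0,1]$ is the \emph{time}, with slices
$W_t=\omega^{-1}(t)$. Other time intervals are allowed in the same way.

For a fold map $F=(u,v):W\to\real^2$, call a time $t$ \emph{generic} if $v$ is injective on
$S(F)\cap W_t$.

\begin{defn}
A fold map $F$ is a \emph{fold field} if, for every $k$, the curve $S(F(k))$ is transverse
to the boundary and the generic times of $F(k)$ form a residual set containing $0$ and $1$.
\end{defn}

Order the endpoints of $S(F(k))$ at each end by their values under $v$. The fold lines then
form a diagram $\mbs(F(k))$, whose loops are the closed fold lines. The \emph{action} of $F$
is $\mbs(F)=\bigotimes_k\mbs(F(k))$.

A \emph{boundary condition} on $M$ is a fold field on $[0,1]\times M$ whose action is an
identity. These form a set $\Fa(M)$, which is a point if $M$ is empty. For maps on cylinders,
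write $f\approx f'$ if $f(t,x)=f'(\xi(t),x)$ for an increasing diffeomorphism $\xi$ of the
time intervals. Given $f\in\Fa(M)$ and $g\in\Fa(N)$, let $\Fa(W;f,g)$ be the set of fold
fields $F$ on $W$ such that, for each $k$, there are $\epsilon,\epsilon'\in(0,\epsilon_W)$ with
\[ F|_{[0,\epsilon]\times M(k)}\approx f(k),\qquad
   F|_{[1-\epsilon',1]\times N(k)}\approx g(k). \]
The state module $Z(M)$ consists of all functions $\Fa(M)\to Q$. Diffeomorphisms which take
layers to layers act on it functorially, by composition. We take the completed tensor product
$Z(M)\hotimes Z(N)$ in its concrete form, as the module of all functions
$\Fa(M)\times\Fa(N)\to Q$. The \emph{state sum} $Z_W\in Z(M)\hotimes Z(N)$ is
\begin{equation}\label{equ.statesum}
Z_W(f,g)=\sum_{F\in\Fa(W;f,g)}Y\mbs(F)=\{Y\mbs(F)\mid F\in\Fa(W;f,g)\}.
\end{equation}

\subsection{The Laws of the Theory}
\label{ssec.axioms}

Time is called \emph{progressive} if every slice contains a regular point of $\omega$.

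\begin{prop}[Banagl]
Let $W'$ and $W''$ be cobordisms with the same cylinder scale $\epsilon$.
\begin{enumerate}
\item Let $W=W'\cup_NW''$, with time and cylinder scale halved so that time runs through
$[0,1]$. Then
\[ Z_W(f,g)=\sum_{r\in\Fa(N)}Z_{W'}(f,r)\cdot Z_{W''}(r,g). \]
\item If $M$ and $N$ occupy different layers, then $Z(M\sqcup N)=Z(M)\hotimes Z(N)$. If the
layers of $W'$ precede those of $W''$, then
\[ Z_{W'\sqcup W''}(f'\sqcup f'',g'\sqcup g'')=Z_{W'}(f',g')\times Z_{W''}(f'',g''). \]
\item Suppose that $W'$ and $W''$ have progressive time. Let $\Phi:W'\to W''$ be a
diffeomorphism which takes each $W'(k)$ onto $W''(k)$, takes slices onto slices, and has the
form $\overline\phi=\id\times\phi$ on the collars of width $\epsilon$. Then
$Z_{W''}(f,g)=Z_{W'}(f\overline\phi,g\overline\phi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fields and boundary conditions are chosen independently on each layer, and actions are tensor
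products over the layers. This gives (2), and it reduces (1) to the case of one layer.

For (1), note that an increasing reparametrization of time preserves fields and their actions.
So we may let $W'$ and $W''$ lie over $[0,1]$ and $[1,2]$, and then $W$ is a cylinder on $N$
over $U=(1-\epsilon,1+\epsilon)$. Suppose that $J=[a,b]\subset U$ and that a fold map $E$ on
$W$ restricts over $J$ to a field with identity action. Write $E'$ and $E''$ for its
restrictions over $[0,b]$ and $[a,2]$. Then $E$ is a field if and only if $E'$ and $E''$ are,
since residuality is a local condition. In that case
\begin{equation}\label{equ.concat}
\mbs(E)=\mbs(E'')\circ\mbs(E'),
\end{equation}
because both sides are the concatenation of the diagrams over $[0,a]$ and $[b,2]$.

Given $E\in\Fa(W;f,g)$, Sard's theorem shows that the regular values of $\omega|_{S(E)}$ form
an open dense set, so one of them is generic and lies in $U$. Over a short interval $J$ around
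it, $S(E)$ consists of finitely many graphs, which $v$ separates at every time. Hence
$E|_{J\times N}\approx r$ for some $r\in\Fa(N)$. Reparametrize $[0,b]$ to $[0,1]$ and $[a,2]$
to $[1,2]$, fixing the times outside $U$. This turns $E'$ and $E''$ into elements of
$\Fa(W';f,r)$ and $\Fa(W'';r,g)$.

Conversely, given two such elements, fix any $J=[a,b]\subset U$. Reparametrize them to lie over
$[0,b]$ and $[a,2]$, again fixing the times outside $U$, in such a way that both become the
affine reparametrization of $r$ over $J$. They then patch to a field $E\in\Fa(W;f,g)$. By
(\ref{equ.statesum}) and (\ref{equ.concat}), the two sides of (1) are the same set.

For (3), there is a bijection $\alpha$ of $[0,1]$, fixing $0$ and $1$, with
$\omega''\Phi=\alpha\omega'$. Near any time, $\omega'$ has a local section $s$, and
$\alpha=\omega''\Phi s$ there. So $\alpha$ is smooth, and by symmetry so is $\alpha^{-1}$. Thus
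$\alpha$ preserves residual sets, and $F\mapsto F\Phi$ is an action preserving bijection from
$\Fa(W'';f,g)$ to $\Fa(W';f\overline\phi,g\overline\phi)$.
\end{proof}

\section{Exotic Spheres}
\label{sec.exotic}

Let $n\geq2$. As in \cite[Section 10]{banagl}, all manifolds now lie in the layer $k=0$. For a
closed connected $n$-manifold $M$, let $C_2(M)$ be the set of maps
\[ [0,1]\times M\to\real^2,\qquad(t,x)\mapsto(\xi(t),f(x)), \]
where $\xi'>0$ and $f$ is a Morse function with exactly two critical points. Such a map has two
fold lines, on which $v$ takes different constant values. So it is a fold field with action
$1_{[2]}$, and $C_2(M)\subset\Fa(M)$.

Fix a closed connected $n$-manifold $M_0$ with a Morse function $f_0$ having exactly two
critical points, and put $\overline f_0=\id\times f_0\in C_2(M_0)$. Let $\Cob(M_0,M)$ be the
collection of oriented cobordisms from $M_0$ to $M$, connected or not. Define
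\[ \Agg_{M_0}(M)=\sum_{g\in C_2(M)}\ \sum_{W\in\Cob(M_0,M)}Z_W(\overline f_0,g)\in Q. \]
Banagl's aggregate invariant is $\Agg=\Agg_{S^n}$.

\begin{thm}\label{thm.exotic}
If $M$ is not diffeomorphic to $M_0$, then $\Agg_{M_0}(M)$ is a multiple of $q$.
\end{thm}
\begin{proof}
Otherwise, by Lemma \ref{lem.multiple}, there are $W\in\Cob(M_0,M)$, $g\in C_2(M)$ and
$F\in\Fa(W;\overline f_0,g)$ such that $F$ has no closed fold line. Every fold line then ends
on $\partial W$. Near $\partial W$, the boundary conditions give $F$ the form
(\ref{equ.collar}), where $f_0$ and $f_1$ have no critical points except a nondegenerate
maximum and minimum. Hence the endpoints of the fold lines are definite, and so all singular
points of $F$ are. By Theorem \ref{thm.ends}, $M$ is diffeomorphic to $M_0$, a contradiction.
\end{proof}

\begin{prop}\label{prop.standard}
The sum $\Agg_{M_0}(M_0)$ contains the term $1_{V\otimes V}$. In particular, it is not a
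multiple of $q$.
\end{prop}
\begin{proof}
The manifold $M_0$ is simply connected by (C), so the cylinder $W=[0,1]\times M_0$ is
orientable. Choose $0<\epsilon<\epsilon_W$ and an increasing diffeomorphism
$\xi:[0,1]\to[0,3]$ with $\xi(\epsilon)=1$ and $\xi(1-\epsilon)=2$. Put
\[ F(t,x)=(\xi(t),f_0(x)),\qquad g(t,x)=(2+t,f_0(x)). \]
Then $g\in C_2(M_0)$, $F\in\Fa(W;\overline f_0,g)$ and $\mbs(F)=1_{[2]}$. This diagram has no
loop, so Lemma \ref{lem.multiple} gives the second assertion.
\end{proof}

\begin{cor}\label{cor.main}
If $\Sigma^n$ is homeomorphic but not diffeomorphic to $S^n$, then $\Agg(\Sigma^n)$ is a
multiple of $q$ and $\Agg(\Sigma^n)\neq\Agg(S^n)$ in $Q$. More generally,
$\Agg_{M_0}(M)\neq\Agg_{M_0}(M_0)$ whenever $M$ is not diffeomorphic to $M_0$.
\end{cor}
\begin{proof}
Compare Theorem \ref{thm.exotic} with Proposition \ref{prop.standard}.
\end{proof}

\begin{remark}
For $n\geq5$, every homotopy $n$-sphere is known to admit a Morse function with two critical
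points, so that each of them may serve as $M_0$. That fact depends on Smale's work, but the
proof above does not use it: the standard sphere has its height function, and
Theorem \ref{thm.exotic} holds whether or not $C_2(M)$ is empty.
\end{remark}

\end{document}
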